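\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed,hyperref}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\ds}{\slashed{\partial}}
\newcommand{\ev}[1]{\langle #1\rangle}

\title{Light-Ray Supersymmetry without Conformal Symmetry,\\ Modular Hamiltonians and a Local BPS Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that null integrals of the supersymmetry current anticommute to the averaged null energy operator, with no Schwinger terms, in supersymmetric quantum field theories in any dimension $d\ge3$ and with any number of supercharges. This was known for superconformal theories in $d=3,4$ under a closure hypothesis. We keep microcausality and the supersymmetry Ward identities, and replace conformal symmetry and closure by the known modular Hamiltonian of a null cut. The argument is non-perturbative. It rests on a new inequality, valid without supersymmetry, which strengthens the averaged null energy condition by bounding how fast null energy can be transported. For superconformal theories in $d=3,4,5,6$ we obtain a supersymmetric $\mathfrak{bms}_d$ algebra, and we show that for $d\ge4$ it has no extension to arbitrary smooth super-rotations. Finally, we derive a local BPS bound: the energy of a state is at least the integral of the absolute value of its central charge flux.
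\end{abstract}

\section{Introduction}
Null integrals of conserved currents are among the few observables of an interacting field theory about which exact statements can be made. The null integral of the stress tensor is positive \cite{FLPW,HKT}, and this averaged null energy condition (ANEC) bounds the data of conformal field theories \cite{HM}. The same operator determines the modular Hamiltonians of regions bounded by a null plane \cite{CTT}. C\'ordova and Shao found that in a conformal theory it is part of a $\mathfrak{bms}$ algebra \cite{CS}. That algebra has been re-derived in other ways \cite{BBM,CP} and completed to $\mathcal{L}_\Lambda w_{1+\infty}$ in $d=3$ \cite{SW}. After the free field construction of \cite{GLL}, Dhruva K.S.\ obtained its supersymmetric version in $d=3,4$ \cite{D1}, and then its superconformal completion for $\cN=1,2$ in $d=3$ \cite{D2}.

In interacting theories, the derivations of these algebras share one step. Locality and the Ward identities leave room for Schwinger terms, which are derivatives of a transverse delta function. These terms are removed by twist counting. Their coefficients are assumed to be null integrals of local operators (the closure hypothesis), or are read off from the conformal operator product expansion, and conformal unitarity bounds are then applied. The results are therefore tied to a fixed point, or to perturbation theory around one. In this paper we remove the Schwinger terms with an energy inequality.

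\subsection{Summary}
We use the metric $ds^2=-dx^+dx^-+dy^2$ with $y\in\mathbb{R}^{d-2}$. The light-ray operators of interest are
\begin{align}
\cE(y)=\int dx^-\,T_{--},\qquad \cN_i(y)=-\int dx^-\,T_{-i},\qquad q_A(y)=\int dx^-\,\cJ_{-A},
\end{align}
all at $x^+=0$. Here $\cJ$ is the supersymmetry current and $A$ labels the real supercharges that square to $P_-$. The central relations of \cite{D1}, on which \cite{D2} is also built, are
\begin{align}\label{main}
\{q_A(y_1),q_B(y_2)\}=2\delta_{AB}\,\delta^{d-2}(y_1-y_2)\,\cE(y_2),\qquad [\cE(y_1),q_A(y_2)]=0 .
\end{align}
They were derived there for superconformal theories in $d=3,4$ using closure. For $d=3$, the appendices of \cite{D1} also deduce the anticommutator from the bosonic algebra and superconformal symmetry, and give a perturbative argument for massive deformations that again assumes closure. Higher dimensions, central charges, a derivation for non-conformal theories and the connection to modular Hamiltonians were left as open problems. We address all four.

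The idea is to compare null cuts that lie on two \emph{different} parallel null planes. Monotonicity of their modular Hamiltonians gives, for every smooth compactly supported $f$ and without supersymmetry,
\begin{align}\label{introflux}
\int d^{d-2}y\,|\partial f|^2\,\ev{\cE(y)}\ \ge\ \frac{1}{4\ev{P_+}}\Big(\int d^{d-2}y\,\partial_if\,\ev{\cN_i(y)}\Big)^2 .
\end{align}
The ANEC says only that the left side is non-negative. From \eqref{introflux} we obtain a bound on the brackets in \eqref{main} at large transverse momentum. A Schwinger term would grow too fast to obey it.

Once \eqref{main} is known, a positivity argument localizes the BPS bound \cite{WO}. If $\cZ(y)$ is the flux of a central charge $Z$ through the light ray at $y$, then
\begin{align}\label{introBPS}
\ev{P^0}\ \ge\ \int d^{d-2}y\,\big|\ev{\cZ(y)}\big|\ \ge\ |\ev{Z}| .
\end{align}
The first inequality carries information even in neutral states.

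Our main result is the following.

\medskip
\textit{In a supersymmetric quantum field theory in $d\ge3$, conformal or not, microcausality, the supersymmetry Ward identities and the null-cut modular Hamiltonian imply the light-ray supersymmetry algebra \eqref{main} exactly, and with it the local BPS bound \eqref{introBPS}.}

\subsection{Outline and Discussion}
In section \ref{sec:two} we derive \eqref{introflux}, its finite version and the estimate that we need from it. In section \ref{sec:susy} we prove \eqref{main}, assemble the supersymmetric $\mathfrak{bms}_d$ algebra and exhibit the obstruction to enlarging it. Section \ref{sec:BPS} contains the local BPS bound.

The logic runs opposite to that of \cite{D1}, where the ANEC is a corollary of \eqref{main}. Here the ANEC comes with the modular input, and the algebra and the stronger inequalities are the output. We still assume, as \cite{CS,D1} do, that products of light-ray operators exist and obey microcausality. We do not derive the brackets of $q_A$ with the $R$-current light-ray operator or with super-rotations outside the conformal group, nor the brackets of those operators among themselves. For these, the derivations in \cite{D1,D2} under their own hypotheses are not superseded, apart from the correction in section \ref{sec:nogo}.

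Several ingredients are borrowed. Energy inequalities were obtained from monotonicity of modular Hamiltonians in \cite{BC,FLPW}, and \cite{FLPW} treats deformations in both null directions to first order. Our inequality needs the exact result of \cite{CTT} on each of two planes. It is the null-plane analogue of the elementary bound of kinetic energy by $\int j^2/2\rho$ for non-relativistic densities and currents, whose algebra is studied in \cite{DaS}. Fixing the coefficient of a delta function by a global Ward identity follows \cite{CS,D1}.

Appendix \ref{app:notation} lists conventions and derives the Ward identities from the supercurrent multiplet. Appendix \ref{app:free} checks our normalizations in free theories and shows that \eqref{introBPS} is sharp. Appendix \ref{app:bosonic} applies the method without supersymmetry to one of the C\'ordova--Shao commutators.

\section{Null energy on two null planes}\label{sec:two}
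Consider a unitary Poincar\'e invariant theory with a stress tensor in $d\ge3$. Supersymmetry is not used in this section. The operators $P_\pm\ge0$ translate $x^\pm$, and $K$ is the boost generator in the $x^\pm$ plane.

By a \emph{test function} we mean a constant plus a smooth function of $y$ with compact support. Test functions are real unless stated otherwise, and complex ones are handled by linearity. We define
\begin{align}
\cT(f)=\int d^{d-2}y\,f(y)\,\cE(y),\qquad \cT(1)=P_- .
\end{align}
The points with $x^+<0$ that are spacelike to the cut $\{x^+=0,\ x^-=f(y)\}$ form the region
\begin{align}
R_f=\Big\{x^+<0,\quad x^->f(y')-\frac{|y-y'|^2}{|x^+|}\ \text{ for all }y'\Big\}.
\end{align}
We take two known results as input.
\begin{itemize}
\item \textbf{Null-cut modular Hamiltonians.} The operators $\cT(f)$ are self-adjoint, commute with each other and are positive for $f\ge0$. The full vacuum modular Hamiltonian $\hat K=-\log\Delta$ of $R_f$ is
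\begin{align}\label{modular}
\hat K[R_f]=2\pi\big(K-\cT(f)\big).
\end{align}
We use this on vectors in the domain of $K$ on which $P_-$ is bounded.
\item \textbf{Monotonicity.} If $R\subset R'$, then $\ev{\hat K[R]}\le\ev{\hat K[R']}$ on the common domain of the two operators. This is a general theorem of modular theory, see \cite{Witten}.
\end{itemize}
The first input is derived in \cite{CTT} for conformal theories and their relevant deformations, see equations (1.7) and (1.8) there. It does not depend on twist counting. Section 6 of \cite{CTT} obtains the algebraic structure from half-sided modular inclusions, and the first order shape variation computed in \cite{FLPW} for a general theory identifies the generator with $\cE$. A mathematical treatment for the free scalar is given in \cite{MTW}.

Positivity implies $\pm\cT(f)\le\|f\|_\infty P_-$. Let $\cH_p$ be the spectral subspace $P_-\le p$. Then $\cT(f)$ is a bounded operator on $\cH_p$, with
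\begin{align}\label{Tbound}
\|\cT(f)\|\le p\,\|f\|_\infty .
\end{align}
We write $\cF_p$ for the states in $\cH_p$ with finite $\ev{P_+}$, with the norm $\|\Psi\|+\|P_+^{1/2}\Psi\|$.

\subsection{A transport inequality}
Let $s>0$, and let $f$ and $g$ be test functions with
\begin{align}\label{admissible}
f(y')-g(y'')\le\frac{|y'-y''|^2}{s}\qquad\text{for all }y',y''.
\end{align}
Let $R_g^s$ be the region $R_g$ translated by $-s$ along $x^+$. We claim that $R_g^s\subset R_f$. A point of $R_g^s$ has $x^+=-(r+s)$ with $r>0$, and $x^->g(y'')-|y-y''|^2/r$ for all $y''$. Given $y'$, choose $y''=(ry'+sy)/(r+s)$. Then
\begin{align}
x^->f(y')-\frac{|y'-y''|^2}{s}-\frac{|y-y''|^2}{r}=f(y')-\frac{|y-y'|^2}{r+s},
\end{align}
which proves the claim.

The Poincar\'e algebra gives $e^{-isP_+}Ke^{isP_+}=K-sP_+$. Translating \eqref{modular} therefore gives
\begin{align}
\hat K[R^s_g]=2\pi\big(K-sP_+-e^{-isP_+}\cT(g)\,e^{isP_+}\big).
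\end{align}
In the monotonicity inequality $K$ cancels, and we are left with
\begin{align}\label{transport}
\boxed{\ \cT(f)-e^{-isP_+}\cT(g)\,e^{isP_+}\le sP_+\ }
\end{align}
for every pair obeying \eqref{admissible}. The derivation applies to smooth vectors of the Poincar\'e group multiplied by a smooth cut-off in $P_-$. These vectors are dense in the norm $\ev{1+P_++P_-}^{1/2}$, in which both sides are continuous. Hence \eqref{transport} holds in every state of finite energy.

The inequality has a simple meaning. Let $e_u(y)$ be the expectation value of the averaged null energy on the plane $x^+=u$. It is a positive measure of total mass $\ev{P_-}$. By Kantorovich duality \cite[Theorem 1.3]{Villani}, the supremum of $\int fe_0-\int ge_{-s}$ over bounded continuous pairs obeying \eqref{admissible} is $W_2(e_0,e_{-s})^2/s$, where $W_2$ is the quadratic Wasserstein distance.\footnote{Test functions give the same supremum. Convolving $f$ and $g$ with the same mollifier preserves \eqref{admissible}. So does lowering $f$ and raising $g$ to constants outside a large ball.} Thus
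\begin{align}
W_2(e_0,e_{-s})\le s\,\ev{P_+}^{1/2}.
\end{align}
This is a speed limit for null energy, and a classical massless particle saturates it.

\subsection{A bound on the momentum flux}
Conservation of the stress tensor gives $\partial_+\cE=-\frac12\partial_i\cN_i$. The momentum flux smeared with a gradient is therefore
\begin{align}\label{Ndef}
\cN(\partial f)=\int d^{d-2}y\,\partial_if\,\cN_i=2i[P_+,\cT(f)].
\end{align}
We use it only as a quadratic form, initially on vectors of $\cH_p$ in the domain of $P_+$.

Let the Hessian of $f$ be bounded by $2\mu$, so that $f(y+w)\le f(y)+w\cdot\partial f(y)+\mu|w|^2$. Maximizing over $w$ shows that for $\mu s<1$ the test function
\begin{align}
g=f+\frac{s\,|\partial f|^2}{4(1-\mu s)}
\end{align}
obeys \eqref{admissible}. We insert it in \eqref{transport}, divide by $s$ and let $s\to0$. The result is
\begin{align}\label{tilted}
P_+-\tfrac12\,\cN(\partial f)+\tfrac14\,\cT(|\partial f|^2)\ge0 .
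\end{align}
Replacing $f$ by $tf$ gives a non-negative quadratic polynomial in $t\in\mathbb{R}$. Its discriminant yields
\begin{align}\label{flux}
\boxed{\ \ev{\cN(\partial f)}^2\le4\,\ev{P_+}\,\ev{\cT(|\partial f|^2)}\ }
\end{align}
which is \eqref{introflux}.

\subsection{The energy cost of a supertranslation}
We now bound the value of $P_+$ after acting with $\cT(f)$. We do not yet know that it is finite, so we use a regulator. For $\delta>0$, set
\begin{align}
G=(1+\delta P_+)^{-1},\qquad H_\delta=P_+G=\frac{1-G}{\delta}.
\end{align}
Take $\Psi\in\cF_p$, and put $\Psi_t=e^{it\cT(f)}\Psi$ and $h(t)=\ev{\Psi_t|H_\delta|\Psi_t}$. All the operators here are bounded on $\cH_p$. Since $[H_\delta,\cT(f)]=G\,[P_+,\cT(f)]\,G$, we have
\begin{align}
h'(t)=\tfrac12\ev{G\Psi_t|\cN(\partial f)|G\Psi_t}.
\end{align}
The vector $G\Psi_t$ is in the domain of $P_+$, so \eqref{flux} applies to it. Using $GP_+G\le H_\delta$, we find
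\begin{align}
|h'(t)|\le h(t)^{1/2}\,\tau_\delta(t),\qquad \tau_\delta(t)^2=\ev{G\Psi_t|\cT(|\partial f|^2)|G\Psi_t},
\end{align}
and hence $h(1)^{1/2}\le h(0)^{1/2}+\frac12\int_0^1\tau_\delta(t)\,dt$.

Now let $\delta\to0$. The operator $H_\delta$ increases to $P_+$. The function $\tau_\delta(t)^2$ is uniformly bounded and tends to $\ev{\Psi|\cT(|\partial f|^2)|\Psi}$, because the $\cT$'s commute. So $e^{i\cT(f)}$ preserves $\cF_p$, and
\begin{align}\label{lipschitz}
\big\|P_+^{1/2}e^{i\cT(f)}\Psi\big\|\le\big\|P_+^{1/2}\Psi\big\|+\tfrac12\ev{\Psi|\cT(|\partial f|^2)|\Psi}^{1/2}.
\end{align}

To pass to the generator, fix a smooth compactly supported function $\varphi(x)=\int dt\,\hat\varphi(t)e^{itx}$ that equals $x$ on $[-1,1]$. With $a=p\|f\|_\infty$, the bound \eqref{Tbound} gives $\cT(f)=a\int dt\,\hat\varphi(t)\,e^{i\cT(tf/a)}$ on $\cH_p$. We apply \eqref{lipschitz} under the integral. This shows that $\cT(f)$ preserves $\cF_p$, with
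\begin{align}\label{key}
\boxed{\ \big\|P_+^{1/2}\cT(f)\Psi\big\|\le C\Big(p\,\|f\|_\infty\big\|P_+^{1/2}\Psi\big\|+\sqrt{p}\,\|\partial f\|_\infty\|\Psi\|\Big)\ }
\end{align}
for a numerical constant $C$. Only one derivative of $f$ appears on the right. This fact will take the place of twist counting.

\section{The supersymmetric construction}\label{sec:susy}
In any dimension, the Hermitian supercharges split under the boost $K$ into two sets $Q_A$ and $\tQ_a$ of equal size $n$, with
\begin{align}\label{global}
\{Q_A,Q_B\}=2\delta_{AB}P_-,\qquad\{\tQ_a,\tQ_b\}=2\delta_{ab}P_+,\qquad\{Q_A,\tQ_a\}=\Gamma^i_{Aa}P_i+Z_{Aa}.
\end{align}
The $Z_{Aa}$ are central charges. The real $n\times n$ matrices $\Gamma^i$ obey $\Gamma^{iT}\Gamma^j+\Gamma^{jT}\Gamma^i=2\delta^{ij}$. In particular $k_i\Gamma^i$ is invertible for real $k\neq0$. We write $\ds=\Gamma^i\partial_i$, and $\tQ(\zeta)=\zeta^a\tQ_a$ for constant $\zeta\in\mathbb{R}^n$. For an $n$-component test function $\epsilon$ we define
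\begin{align}
\cQ(\epsilon)=\int d^{d-2}y\,\epsilon^A(y)\,q_A(y),
\end{align}
so that a constant $\epsilon_0$ gives the global charge $\cQ(\epsilon_0)=\epsilon_0^AQ_A$.

Besides the input of section \ref{sec:two}, we make three assumptions.
\begin{itemize}
\item \textbf{Existence.} There is a translation invariant space $\cD$ of states of bounded energy such that $\cD_p=\cD\cap\cH_p$ is dense in $\cH_p$ for each $p>0$. The operators $\cQ(\epsilon)$ are Hermitian on $\cD$ and, being invariant under $x^-$ translations, map $\cD_p$ into $\cH_p$. For $\Psi\in\cD$, the vector $\cQ(\epsilon)\Psi$ is a distribution in $\epsilon$.
\item \textbf{Microcausality.} The graded commutators of the operators $\cT$ and $\cQ$ vanish between states in $\cD$ when the two test functions have disjoint supports.
\item \textbf{Ward identities.} Between states in $\cD$, and for constant $\epsilon_0$ and $\zeta$,
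\begin{align}
\{\cQ(\epsilon_0),\cQ(\epsilon)\}&=2\,\cT(\epsilon_0\cdot\epsilon),\label{W1}\\
i[\tQ(\zeta),\cT(f)]&=\tfrac12\,\cQ(\ds f\,\zeta).\label{W2}
\end{align}
\end{itemize}
The first assumption spells out what is needed for \eqref{main} to have a meaning. The second is the one made in \cite{CS,D1}. Its validity in conformal theories is analysed in \cite{KKSZ}. The third describes the action of the \emph{global} supercharges on the currents, and is derived in appendix \ref{app:notation}.

Since $\cD_p$ is dense in $\cH_p$ and invariant under $e^{isP_+}$, it is also dense in $\cF_p$. From now on we fix $p$ and take matrix elements between $\Phi,\Psi\in\cD_p$.

\subsection{The (anti-)commutators}
We first need a way to count derivatives of the delta function. Let $B(\epsilon,\eta)$ be a separately continuous bilinear form on smooth, compactly supported, vector valued functions. Suppose that it vanishes when the supports are disjoint. Its kernel is then supported on the diagonal, so on any ball it is a finite sum \cite[Theorems 5.2.1 and 5.2.3]{Hormander},
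\begin{align}\label{ansatz}
B(\epsilon,\eta)=\sum_{|\alpha|\le r}\int d^{d-2}y\ b^\alpha_{AB}(y)\,\epsilon^A(y)\,\partial^\alpha\eta^B(y).
\end{align}
The $b^\alpha$ are distributions, about which we assume nothing further.

Let each of $D_1$ and $D_2$ be either the identity or $\ds$, with orders $r_1,r_2\in\{0,1\}$ and symbols $D_1(ik)$ and $D_2(ik)$. Suppose that for all $k\neq0$ and all smooth compactly supported $\phi_1,\phi_2$,
\begin{align}\label{growth}
B\Big(D_1\big(\phi_1e^{-i\lambda k\cdot y}\big),\,D_2\big(\phi_2e^{i\lambda k\cdot y}\big)\Big)=O\big(\lambda^{r_1+r_2+j}\big)\qquad\text{as }\lambda\to\infty .
\end{align}
\emph{Then $b^\alpha=0$ for $|\alpha|>j$.}

To see this, note that the exponentials cancel in \eqref{ansatz}. The left side of \eqref{growth} is therefore a polynomial in $\lambda$, and the coefficient of $\lambda^{r_1+r_2+r}$ is
\begin{align}
\sum_{|\alpha|=r}(ik)^\alpha\int d^{d-2}y\ b^\alpha_{AB}\,\big(D_1(-ik)\phi_1\big)^A\big(D_2(ik)\phi_2\big)^B .
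\end{align}
If $r>j$, this must vanish. The symbols are invertible and $\phi_1,\phi_2$ are arbitrary, so $\sum_{|\alpha|=r}k^\alpha b^\alpha=0$ for all $k\neq0$. Hence $b^\alpha=0$ for $|\alpha|=r$. We lower $r$ by one and repeat.

Next we estimate $\cQ$. Since $\tQ_a^2=P_+$, we have $\|\tQ_a\chi\|=\|P_+^{1/2}\chi\|$ for $\chi\in\cF_p$. By \eqref{key}, $\cT(f)\Psi$ lies in $\cF_p$, so \eqref{W2} is an equality of vectors. For an $n$-component function $F$ it reads
\begin{align}\label{QfromT}
\cQ(\ds F)\Psi=2i\sum_a\Big(\tQ_a\cT(F^a)\Psi-\cT(F^a)\tQ_a\Psi\Big).
\end{align}
Combining this with \eqref{Tbound} and \eqref{key}, we obtain
\begin{align}\label{estimates}
\big\|\cT\big(\phi\,e^{\pm i\lambda k\cdot y}\big)\Psi\big\|=O(1),\qquad \big\|\cQ\big(\ds(\phi\,e^{\pm i\lambda k\cdot y})\big)\Psi\big\|=O(\lambda),
\end{align}
where $\phi$ has one component in the first estimate and $n$ in the second.

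\subsubsection*{$\{q,q\}$}
Consider
\begin{align}
B(\epsilon,\eta)=\ev{\cQ(\bar\epsilon)\Phi|\cQ(\eta)\Psi}+\ev{\cQ(\bar\eta)\Phi|\cQ(\epsilon)\Psi}.
\end{align}
By microcausality it has the form \eqref{ansatz}. The Cauchy--Schwarz inequality and \eqref{estimates} give \eqref{growth} with $D_1=D_2=\ds$ and $j=0$. All the derivative terms vanish, so $B(\epsilon,\eta)=\int b_{AB}\,\epsilon^A\eta^B$.

Now let $\eta$ equal a constant $\epsilon_0$ near the support of $\epsilon$. By microcausality we may replace $\eta$ by $\epsilon_0$ everywhere. Then \eqref{W1} gives $b_{AB}=2\delta_{AB}\ev{\Phi|\cE|\Psi}$. Therefore
\begin{align}\label{QQ}
\boxed{\ \{\cQ(\epsilon),\cQ(\eta)\}=2\,\cT(\epsilon\cdot\eta).\ }
\end{align}
The constant parts of $\epsilon$ and $\eta$ are covered by \eqref{W1}.

Setting $\epsilon=\eta$ gives $\|\cQ(\epsilon)\Psi\|^2\le p\,\|\epsilon\|_\infty^2\|\Psi\|^2$. So $\cQ(\epsilon)$ extends to a bounded self-adjoint operator on $\cH_p$, and \eqref{QQ} is an identity between bounded operators. By continuity, \eqref{QfromT} now holds on all of $\cF_p$.

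\subsubsection*{$[\cE,q]$}
Consider
\begin{align}
B(f,\epsilon)=\ev{\cT(\bar f)\Phi|\cQ(\epsilon)\Psi}-\ev{\cQ(\bar\epsilon)\Phi|\cT(f)\Psi}.
\end{align}
The estimates \eqref{estimates} give \eqref{growth} with $D_1=1$, $D_2=\ds$ and $j=0$. Hence $B(f,\epsilon)=\int b_A\,f\epsilon^A$. If $f=1$ near the support of $\epsilon$, microcausality turns this into a matrix element of $[P_-,\cQ(\epsilon)]=0$. So $b_A=0$, and
\begin{align}\label{TQ}
\boxed{\ [\cT(f),\cQ(\epsilon)]=0.\ }
\end{align}
A constant part of $f$ does not contribute. A constant part of $\epsilon$ can then be cut off outside the support of $f$ by microcausality.

\subsubsection*{The momentum and central charge fluxes}
The remaining Ward identity of the supercurrent defines the operator
\begin{align}\label{Pdef}
\cP_{Aa}(y)=\{q_A(y),\tQ_a\}=\Gamma^i_{Aa}\,\cN_i(y)+\cZ_{Aa}(y).
\end{align}
Here $\cZ_{Aa}(y)$ is the null integral of all the terms in $\{\tQ_a,\cJ_{-A}\}$ other than the stress tensor. These are the central charge currents, any brane currents, and total derivatives \cite{DS}. The transverse integral of $\cZ_{Aa}$ is $Z_{Aa}$.

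The smeared operator $\cP(\epsilon,\zeta)=\{\cQ(\epsilon),\tQ(\zeta)\}$ is a quadratic form on $\cF_p$. Since $\cT(f)$ preserves $\cF_p$, their commutator is defined. By \eqref{TQ}, \eqref{W2} and \eqref{QQ},
\begin{align}\label{PT}
\boxed{\ i[\cP(\epsilon,\zeta),\cT(f)]=\tfrac12\{\cQ(\epsilon),\cQ(\ds f\,\zeta)\}=\cT(\epsilon\cdot\ds f\,\zeta).\ }
\end{align}
For $|\zeta|=1$ and $\epsilon=Y^i\Gamma^i\zeta$, the right side is $\cT(Y\cdot\partial f)$. This is the C\'ordova--Shao commutator for the momentum flux defined by \eqref{Pdef}. If $\epsilon$ is orthogonal to every $\Gamma^i\zeta$, the right side vanishes. The central charge flux thus commutes with the null energy.

Because of \eqref{TQ}, the action of a finite supertranslation on $\tQ$ stops at first order. On $\cF_p$ we obtain
\begin{align}
e^{-i\cT(f)}\,\tQ(\zeta)\,e^{i\cT(f)}&=\tQ(\zeta)+\tfrac12\cQ(\ds f\,\zeta),\label{conjQ}\\
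e^{-i\cT(f)}\,P_+\,e^{i\cT(f)}&=P_++\tfrac12\cN(\partial f)+\tfrac14\cT(|\partial f|^2).\label{conjP}
\end{align}
The second line is the square of the first for $|\zeta|=1$. Conversely, given \eqref{W2} and \eqref{QQ}, the positivity of that square is the inequality \eqref{tilted} with $f\to-f$. So the inequality that we used to prove light-ray supersymmetry is also necessary for it.

\subsection{The supersymmetric $\mathfrak{bms}_d$ algebra}
Suppose now that the theory is superconformal. The conformal symmetries that preserve $x^+=0$ include an $\mathfrak{so}(d-1,1)$. Its generators $\cR(Y)$ are labelled by the conformal Killing vectors $Y$ of $\mathbb{R}^{d-2}$, with $\cR(\partial_i)=P_i$. They are global charges, so their action on the light-ray operators follows from the transformation law of the currents. It is given by
\begin{align}\label{lie}
L_Yf=Y\cdot\partial f-\frac{\partial\cdot Y}{d-2}\,f,\qquad
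L_Y\epsilon=Y\cdot\partial\epsilon-\frac{\partial\cdot Y}{2(d-2)}\,\epsilon+\frac14\,\partial_iY_j\,\Sigma^{ij}\epsilon,
\end{align}
where $\Sigma^{ij}=\frac12(\Gamma^i\Gamma^{jT}-\Gamma^j\Gamma^{iT})$. The second expression is the spinor Lie derivative \cite{Kosmann} with a conformal weight. Collecting our results, we have
\begin{align}\label{sbms}
\boxed{
\begin{aligned}
\{\cQ(\epsilon),\cQ(\eta)\}&=2\cT(\epsilon\cdot\eta), & i[\cR(Y),\cT(f)]&=\cT(L_Yf),\\
[\cT(f),\cQ(\epsilon)]&=0, & i[\cR(Y),\cQ(\epsilon)]&=\cQ(L_Y\epsilon),\\
[\cT(f),\cT(g)]&=0, & i[\cR(Y_1),\cR(Y_2)]&=\cR([Y_1,Y_2]),
\end{aligned}}
\end{align}
for arbitrary smooth $f,g,\epsilon,\eta$ of compact support.

Under our assumptions, superconformal theories in $d=3,4,5,6$ therefore realize a supersymmetric $\mathfrak{bms}_d$ algebra with infinitely many fermionic generators, for any amount of supersymmetry and with no condition on the operator spectrum. In a non-conformal theory, \eqref{sbms} holds with $Y$ restricted to translations and rotations.

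\subsection{An obstruction to smooth super-rotations in $d\ge4$}\label{sec:nogo}
It is proposed in \cite{D1} that in $d=4$ one may also let $Y$ be an arbitrary smooth vector field. We show that for $d\ge4$ this violates the Jacobi identity, whichever way $\cR(Y)$ is made to act on $\epsilon$.

Suppose that \eqref{sbms} defines an abstract Lie superalgebra for all smooth $Y$, with $L_Y\epsilon$ replaced by some linear map $\rho(Y)\epsilon$ that agrees with \eqref{lie} for rotations. Write
\begin{align}
\rho(Y)=Y\cdot\partial-\frac{\partial\cdot Y}{2(d-2)}+a(Y).
\end{align}
The $(\cR,\cQ,\cQ)$ Jacobi identity says that $a(Y)\epsilon\cdot\eta+\epsilon\cdot a(Y)\eta=0$ at every point. If $\epsilon$ vanishes at a point, it follows that $a(Y)\epsilon$ vanishes there too. So $a(Y)$ is multiplication by a matrix valued function, and the matrix is antisymmetric. The $(\cR,\cR,\cQ)$ identity then reads
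\begin{align}
a([Y_1,Y_2])=Y_1\cdot\partial\,a(Y_2)-Y_2\cdot\partial\,a(Y_1)+[a(Y_1),a(Y_2)].
\end{align}
Restrict this to traceless linear vector fields and evaluate it at $y=0$. We obtain a homomorphism $\mathfrak{sl}(d-2,\mathbb{R})\to\mathfrak{so}(n)$. For $d\ge4$ the first algebra is simple and non-compact, so the homomorphism is zero. But a rotation in the $ij$ plane has $a\propto\Sigma^{ij}\neq0$. This is a contradiction.

Adding local $R$-symmetry generators does not help as long as the above brackets are left unchanged. This agrees with the free field results of \cite{GLL}, where a helicity flux appears in the commutator of two super-rotations. The argument does not affect $d=3$, or the holomorphic mode algebra of \cite{D1} in $d=4$.

\section{A local BPS bound}\label{sec:BPS}
The usual BPS bound compares $\tQ$ with a constant combination of the $Q_A$. With \eqref{QQ} we can choose a different combination on each light ray.

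Let $\Psi$ be a normalized state of finite energy, and let $|\zeta|=1$. We have $\|\tQ(\zeta)\Psi\|^2=\ev{P_+}$. We also have $\|\cQ(\epsilon)\Psi\|^2=\ev{\cT(|\epsilon|^2)}$, first on $\cH_p$ and then in general by letting $p\to\infty$. Since $\ev{\cP(\epsilon,\zeta)}=2\,\mathrm{Re}\,\ev{\cQ(\epsilon)\Psi|\tQ(\zeta)\Psi}$, the Cauchy--Schwarz inequality gives
\begin{align}\label{CSbound}
\ev{\cP(\epsilon,\zeta)}^2\le4\,\ev{P_+}\int d^{d-2}y\,|\epsilon(y)|^2\ev{\cE(y)}.
\end{align}
For $\epsilon=\ds f\,\zeta$ this is \eqref{flux}. Supersymmetry extends it to every $\epsilon$.

By \eqref{CSbound}, $\ev{\cP(\epsilon,\zeta)}$ is a bounded linear functional of $\epsilon$ in the $L^2$ space of the measure $\ev{\cE}$. The Riesz representation theorem gives $\ev{\cP(y)}\zeta=w(y)\ev{\cE(y)}$ for a function $w$ with $\int|w|^2\ev{\cE}\le4\ev{P_+}$. In other words,
\begin{align}\label{localBPS}
\boxed{\ \ev{P_+}\ \ge\ \int d^{d-2}y\ \frac{\big|\big(\Gamma^i\ev{\cN_i(y)}+\ev{\cZ(y)}\big)\zeta\big|^2}{4\,\ev{\cE(y)}}.\ }
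\end{align}

To isolate a central charge, choose a constant unit vector $\epsilon_0$ orthogonal to every $\Gamma^i\zeta$. We now write $Z$ and $\cZ(y)$ for the components $\epsilon_0^AZ_{Aa}\zeta^a$ and $\epsilon_0^A\cZ_{Aa}(y)\zeta^a$. For example, in $d=3$ with $\cN=2$ one has $\Gamma^1=1$, and $\epsilon_0=(1,0)$, $\zeta=(0,1)$ selects the real central charge. Keeping only the $\epsilon_0$ component in \eqref{localBPS} and using $\int\ev{\cE}=\ev{P_-}$, we find
\begin{align}
\Big(\int d^{d-2}y\,|\ev{\cZ(y)}|\Big)^2\le\ev{P_-}\int d^{d-2}y\,\frac{\ev{\cZ(y)}^2}{\ev{\cE(y)}}\le4\,\ev{P_+}\ev{P_-}.
\end{align}
The energy is $P^0=P_++P_-$. Therefore
\begin{align}\label{TV}
\boxed{\ \ev{P^0}\ \ge\ 2\sqrt{\ev{P_+}\ev{P_-}}\ \ge\ \int d^{d-2}y\,\big|\ev{\cZ(y)}\big|.\ }
\end{align}
Moving the absolute value outside the integral gives the usual BPS bound. The bound \eqref{TV} is strictly stronger whenever $\ev{\cZ(y)}$ changes sign.

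\appendix
\section{Notation, Conventions and Ward Identities}\label{app:notation}
We take $x^\pm=t\pm x$, $i[P_\pm,O]=\partial_\pm O$ and $i[P_i,O]=-\partial_iO$. Then $P_-=\int\cE$, $P_i=\int\cN_i$ and $i[P_i,\cT(f)]=\cT(\partial_if)$. Our $\cN_i$ and $\cR$ differ by a sign from those of \cite{CS,D1}. In $d=3$ we have $n=\cN$. In $d=4$ we have $n=2\cN$, and the complex operators of \cite{D1} are $q^I=(q_{2I-1}+iq_{2I})/\sqrt2$.

The identities \eqref{W1} and \eqref{W2} follow from two properties of the supercurrent multiplet.
\begin{itemize}
\item The supersymmetry variation of $\cJ$ consists of the stress tensor, antisymmetric tensors (including scalars and vectors), and first derivatives of antisymmetric tensors.
\item The supersymmetry variation of $T$ is linear in first derivatives of $\cJ$.
\end{itemize}
These hold for the non-conformal multiplets of \cite{DS} and for superconformal stress tensor multiplets \cite{CDI}. As usual, total $x^-$ derivatives integrate to zero.

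Assign boost weight $+1$ to a lower $-$ index, $-1$ to a lower $+$ index, $+\frac12$ to $A$ and $-\frac12$ to $a$. The anticommutator $\{Q_A,\cJ_{-B}\}$ has weight $2$. An antisymmetric tensor has weight at most $1$, so it can appear only under $\partial_-$. Hence $\{Q_A,q_B(y)\}=c_{AB}\,\cE(y)$ with constant $c_{AB}$. Integrating over $y$ gives $c_{AB}=2\delta_{AB}$, which is \eqref{W1}. In particular, central charge currents and brane currents cannot enter it.

The components of $\cJ$ have weight at most $\frac32$, attained only by $\cJ_{-A}$. The commutator $[Q_A,T_{--}]$ has weight $\frac52$, so it is a $\partial_-$ derivative and $[Q_A,\cT(f)]=0$. The commutator $[\tQ_a,T_{--}]$ has weight $\frac32$, so up to $\partial_-$ derivatives it is a combination of the $\partial_i\cJ_{-A}$. Thus
\begin{align}
i[\tQ_a,\cT(f)]=\int d^{d-2}y\ c^i_{Aa}\,\partial_if\,q_A
\end{align}
with constant $c^i$. Take the anticommutator of this equation with $Q_A$. By \eqref{global} the left side becomes $\Gamma^i_{Aa}\cT(\partial_if)$, and by \eqref{W1} the right side becomes $2c^i_{Aa}\cT(\partial_if)$. So $c^i=\frac12\Gamma^i$, which is \eqref{W2}.

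\section{A check in free theory}\label{app:free}
For free scalars and spin-$\frac12$ fermions in light-front quantization, our operators are one-body operators. Their graded commutators can be computed on one-particle wave functions of $p_->0$ and $y$.

For a multiplet of mass $M$, let $\theta_A$ and $\xi_a$ be anticommuting Hermitian matrices that square to one. Let $Z$ and $W$ be real matrices such that each $\Gamma^{iT}Z$ is antisymmetric and $Z^TZ+W^TW=M^2$. With $p_i=-i\partial_i$, the operators are
\begin{align}
\cT(f)=p_-f(y),\qquad\cQ(\epsilon)=\sqrt{p_-}\ \epsilon(y)\cdot\theta,\qquad\tQ(\zeta)=\frac{\theta\cdot(\Gamma^ip_i+Z)\zeta+\xi\cdot W\zeta}{2\sqrt{p_-}} .
\end{align}
They obey \eqref{global} with $P_+=(p_ip_i+M^2)/4p_-$. They also obey \eqref{W2}, \eqref{QQ} and \eqref{TQ}. Conjugation by $e^{i\cT(f)}$ shifts $p_i$ by $p_-\partial_if$, which reproduces \eqref{conjQ} and \eqref{conjP}. Finally,
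\begin{align}
\cP(\epsilon,\zeta)=\tfrac12\{\epsilon\cdot\Gamma^i\zeta,\,p_i\}+\epsilon\cdot Z\zeta+\tfrac i4\,[\theta_A,\theta_B]\,\partial_i\epsilon^A\,(\Gamma^i\zeta)^B .
\end{align}

Now take a BPS multiplet, with $W=0$ and $M>0$, and set $\epsilon_0=Z\zeta/M$. Put a particle and an antiparticle, which has the opposite $Z$, in wave packets with disjoint transverse supports. Let $\phi$ be a test function with $|\phi|\le1$ that equals $+1$ on the first packet and $-1$ on the second. Then $\ev{\cP(\phi\epsilon_0,\zeta)}=2M$, so $\int|\ev{\cZ(y)}|\ge2M$. For broad packets at rest, the energy tends to $2M$. Hence \eqref{TV} is saturated in this limit, while the usual BPS bound gives only $\ev{P^0}\ge0$.

\section{Generalization to theories without supersymmetry}\label{app:bosonic}
Assume the input of section \ref{sec:two}, and let $\cD$ be a space of states of bounded energy as in section \ref{sec:susy}. For a constant vector $v$, set $\cN(v+\partial f)=v^iP_i+\cN(\partial f)$. By \eqref{key}, its commutator with $\cT(g)$ is defined between states in $\cD$. Assume microcausality in the form that this commutator vanishes when $v+\partial f$ and $g$ have disjoint supports. We show that
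\begin{align}\label{NT}
\boxed{\ i[\cN(\partial f),\cT(g)]=\cT(\partial f\cdot\partial g).\ }
\end{align}
This is the C\'ordova--Shao relation for gradient vector fields. In \cite{CS,CP} its Schwinger terms are excluded by conformal unitarity bounds.

By polarization it suffices to consider the expectation value in a state $\Psi\in\cD_p$. We may take $f$ and $g$ to have compact support. Let $S(f,g)$ be the expectation value of the right side of \eqref{NT} minus that of the left side. By \eqref{Ndef},
\begin{align}\label{Sdef}
S(f,g)=\ev{\cT(\partial f\cdot\partial g)}-2\big\langle\cT(f)P_+\cT(g)+\cT(g)P_+\cT(f)-\{P_+,\cT(f)\cT(g)\}\big\rangle .
\end{align}
This form is symmetric and vanishes for disjoint supports. By \eqref{key} it obeys \eqref{growth} with $D_1=D_2=1$ and $j=2$, so it contains at most two derivatives.

If $f$ is affine near the support of $g$, then microcausality and $i[P_i,\cT(g)]=\cT(\partial_ig)$ give $S(f,g)=0$. Hence $S(f,g)=-\int c^{ij}\,g\,\partial_i\partial_jf$ for a symmetric matrix of distributions $c^{ij}$. The symmetry of $S$ then reads
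\begin{align}
\int d^{d-2}y\ \partial_ic^{ij}\,(g\,\partial_jf-f\,\partial_jg)=0 .
\end{align}
Taking $f$ constant near the support of $g$ gives $\partial_i\partial_jc^{ij}=0$. Taking $f$ linear there then gives $\partial_ic^{ij}=0$. So
\begin{align}\label{cform}
S(f,g)=\int d^{d-2}y\ c^{ij}\,\partial_if\,\partial_jg,\qquad\partial_ic^{ij}=0 .
\end{align}

Symmetry alone allows such a conserved $c^{ij}$. We remove it by showing that it is positive. Let $|k|=1$, let $\phi$ be real with compact support, and let $f_\lambda$ be either $\lambda^{-1}\phi\cos(\lambda k\cdot y)$ or $\lambda^{-1}\phi\sin(\lambda k\cdot y)$. Put $A=\cT(f_\lambda)$. By \eqref{Tbound} and \eqref{key}, there are constants $a=O(1/\lambda)$ and $b=O(1)$ with $\|A\|\le a$ and $\|P_+^{1/2}A\chi\|\le a\|P_+^{1/2}\chi\|+b\|\chi\|$. By induction,
\begin{align}
\|P_+^{1/2}A^l\Psi\|\le a^l\|P_+^{1/2}\Psi\|+l\,a^{l-1}b\,\|\Psi\| .
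\end{align}
So for fixed $t>0$ we have $e^{itA}\Psi=\Psi+itA\Psi+O(1/\lambda)$ in $\cF_p$. Inserting this in \eqref{lipschitz} gives
\begin{align}
\|P_+^{1/2}A\Psi\|\le\tfrac12\ev{\cT(|\partial f_\lambda|^2)}^{1/2}+\frac2t\,\|P_+^{1/2}\Psi\|+O(1/\lambda).
\end{align}
Since $t$ is arbitrary, $4\ev{AP_+A}\le\ev{\cT(|\partial f_\lambda|^2)}+o(1)$ as $\lambda\to\infty$. Also $\ev{\{P_+,A^2\}}\to0$, because $\Psi$ has bounded energy. Equation \eqref{Sdef} now gives
\begin{align}
-o(1)\le S(f_\lambda,f_\lambda)\le\ev{\cT(|\partial f_\lambda|^2)}+o(1).
\end{align}
Add the sine and cosine versions. The products $\partial_if_\lambda\,\partial_jf_\lambda$ sum to $\phi^2k_ik_j+\lambda^{-2}\partial_i\phi\,\partial_j\phi$. In the limit, \eqref{cform} therefore gives
\begin{align}
0\le c^{ij}k_ik_j\le\ev{\cE}.
\end{align}
Thus $c^{ij}$ is a positive semi-definite matrix of finite measures.

Finally, let $\chi$ be a smooth cut-off equal to one near the origin. Test $\partial_ic^{ij}=0$ against $y_j\,\chi(y/L)$ and let $L\to\infty$. Dominated convergence gives $\int\mathrm{tr}\,c=0$. Hence $c^{ij}=0$, which proves \eqref{NT}.

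By continuity \eqref{NT} extends to $\cF_p$. Since the $\cT$'s commute, the expansion of $e^{-i\cT(f)}P_+e^{i\cT(f)}$ then stops at second order. So \eqref{conjP} holds without supersymmetry as well.

\end{document}
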